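\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\newcommand{\stri}{\mathrm{s}_{\mathrm{tri}}}
\newcommand{\stra}{\mathrm{s}_{\mathrm{trap}}}
\newcommand{\spar}{\mathrm{s}_{\mathrm{par}}}
\newcommand{\spen}{\mathrm{s}_{\mathrm{pent}}}
\newcommand{\shex}{\mathrm{s}_{\mathrm{hex}}}
\newcommand{\dom}{\operatorname{dom}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}

\title[Equilateral triangles of many sizes]{Equilateral triangles of many sizes in convex polygons: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Richter determined how many different sizes can occur when a convex polygon of a given type is tiled by $n$ equilateral triangles, up to an uncertainty of one for hexagons. We give a shorter proof of his theorem. The upper estimates rest on one count of angles. The lower estimates come from spirals governed by linear recurrences in which negative terms are allowed. These spirals replace the catalogue of individual hexagon tilings in the original proof, and they also settle the open cases $n=20$ and $n=23$.
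\end{abstract}

\maketitle

\section{Overview}

\subsection{Motivation}

By a \emph{tiling} of a polygon $P$ we mean a finite family of equilateral triangles, the \emph{tiles}, which have disjoint interiors and union $P$. The \emph{size} of a tile is its side length. Tutte \cite{tutte} proved that every tiling of a triangle by more than one tile repeats a size; see \cite{chu} for elementary proofs. Buchman \cite{buchman} and Tuza \cite{tuza} extended this to all convex polygons, and Tuza asked how many different sizes are possible among $n$ tiles of a triangle.

A convex polygon that has a tiling has only the angles $\frac{\pi}{3}$ and $\frac{2\pi}{3}$. So it is a triangle, a trapezoid (by which we never mean a parallelogram), a parallelogram, a pentagon or a hexagon. Let $\stri(n)$, $\stra(n)$, $\spar(n)$, $\spen(n)$ and $\shex(n)$ be the largest number of different sizes in a tiling of a convex polygon of the respective type by $n$ tiles. The \emph{domain} of each function consists of those $n$ for which such a tiling exists. Richter \cite[Theorem~1]{richter} answered Tuza's question and treated all five types. Our aim is a simpler proof of that theorem. The variant for tilings without translated copies of tiles, \cite[Theorem~2]{richter}, is not considered here.

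\subsection{Main result and an open problem}

The following is Richter's theorem, together with the values $\shex(20)$ and $\shex(23)$, for which he gave only the bounds $n-5\le\shex(n)\le n-4$.

\begin{theorem}\label{thm}
\renewcommand{\labelenumi}{\bf(\alph{enumi})}
\begin{enumerate}
\item $\dom(\stri)=\{1,4\}\cup\{6,7,\ldots\}$, $\stri(1)=\stri(4)=1$, and\\ $\stri(n)=\max\{2,n-5\}$ for $n\ge6$.
\item $\dom(\stra)=\{3\}\cup\{5,6,\ldots\}$, $\stra(3)=1$, and\\ $\stra(n)=\max\{2,n-4\}$ for $n\ge5$.
\item $\dom(\spar)=\{2\}\cup\{4,5,\ldots\}$, $\spar(2)=\spar(4)=1$, and\\ $\spar(n)=\max\{2,n-4\}$ for $n\ge5$.
\item $\dom(\spen)=\{4,5,\ldots\}$ and $\spen(n)=\max\{2,n-3\}$ for $n\ge4$.
\item $\dom(\shex)=\{6,7,\ldots\}$ and
\[
\shex(n)\begin{cases}
=n-5, & 6\le n\le8,\\
=n-4, & 9\le n\le25,\\
\in\{n-5,n-4\}, & n\ge26.
\end{cases}
\]
\end{enumerate}
\end{theorem}

In \cite{richter} the estimate $\shex(n)\ge n-4$ is established by nineteen drawings. We observe that the Padovan spiral \cite{stewart}, which gives the other lower estimates, also produces such hexagons when it is started with terms of both signs. A congruence then shows that the sizes are different (Lemma~\ref{lem:hex}). This works for all $9\le n\le25$ except five values, which a second recurrence supplies in the appendix. Both constructions were suggested by examples in \cite{richter}. Signed sizes go back to \cite{tutte}, and a general theorem turning solutions of linear equations into dissections is proved in \cite{dhk}. A standard winding number argument is enough for our purposes.

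The upper estimates depend on a lower bound for the number of sides shared by two tiles. This bound is \cite[Lemma~5]{richter}, where it is derived from Euler's formula for an auxiliary bipartite graph. We obtain it in a few lines by counting vertices that subdivide a side, an idea taken from Kupavskii, Pach and Tardos \cite[Section~2]{kpt}. The same count replaces the classification of hexagon tilings with seven or eight tiles. Pentagons and the gaps in the domains no longer need arguments of their own. From \cite{richter} we keep the constructions of Corollary~\ref{cor}, the outline of the argument for triangles, and the reduction of quadrilaterals to triangles. Everything we need from these papers is proved below.

Lemma~\ref{lem:hex} also gives $\shex(n)=n-4$ for further values, such as $n=27,28,30$. We do not know whether this equality holds for every $n\ge9$.

\section{Proof of Theorem~\ref{thm}}

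\subsection{Spirals with signed sizes}

We work in $\mathbb C$ and put $\zeta=e^{i\pi/3}$, so that $\zeta^2=\zeta-1$ and $\zeta^3=-1$. Let $[u_1,\ldots,u_k]$ be the winding number of the closed polygonal path through $u_1,\ldots,u_k$, viewed as a function on the plane. We identify a polygon with its indicator function, and we read all identities outside finitely many lines. Thus $P=T_1+\dots+T_n$ says exactly that the triangles $T_1,\ldots,T_n$ tile $P$.

If $w-u=\zeta(v-u)\ne0$, then $[u,v,w]$ is an equilateral triangle of size $|v-u|$. Moreover, additivity of winding numbers gives the following rule for sliding a vertex:
\begin{equation}\label{eq:slide}
[\ldots,u,v',w,\ldots]=[\ldots,u,v,w,\ldots]+[u,v',v]\quad\text{if $v,v',w$ are collinear.}
\end{equation}

\begin{lemma}\label{lem:spiral}
Let real numbers $r_j$, $j\in\mathbb Z$, satisfy $r_j=r_{j-2}+r_{j-3}$. Define points $z_j$ by $z_0=0$ and $z_{j+1}=z_j+r_j\zeta^j$, and put
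\[
C_j=[z_{j-4},z_{j-3},z_{j-2},z_{j-1},z_j],\qquad T_j=[z_j,z_{j+1},z_{j-4}].
\]
Then $z_{j-4}-z_j=r_j\zeta^{j+1}$ and $C_{j+1}=C_j+T_j$. If $r_j\ne0$, then $T_j$ is an equilateral triangle of size $|r_j|$.
\end{lemma}

\begin{proof}
We have
\[
z_j-z_{j-4}=\zeta^{j-4}\big((r_{j-4}-r_{j-1}-r_{j-2})+(r_{j-3}+r_{j-2})\zeta\big)
=r_j\zeta^{j-4}(\zeta-1)=-r_j\zeta^{j+1}.
\]
Hence $z_{j-4}-z_j=\zeta(z_{j+1}-z_j)$, which proves the claim on $T_j$, whatever the sign of $r_j$. Both $z_{j-3}-z_{j-4}$ and $z_{j-3}-z_{j+1}$ are real multiples of $\zeta^{j+2}$. So \eqref{eq:slide} lets us slide $z_{j-4}$ to $z_{j+1}$, and this gives $C_{j+1}=C_j+T_j$.
\end{proof}

The \emph{Padovan numbers} are given by $p(0)=p(1)=p(2)=1$ and $p(j)=p(j-2)+p(j-3)$ for all $j\in\mathbb Z$:
\begin{align*}
p(-9),\ldots,p(-1)&=-1,0,1,-1,1,0,0,1,0,\\
p(0),p(1),\ldots&=1,1,1,2,2,3,4,5,7,9,12,16,21,28,37,49,\ldots
\end{align*}
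They increase strictly from $p(4)$ on. Consequently,
\begin{equation}\label{eq:half}
p(m-3)<\tfrac12p(m)<p(m-2)\quad\text{for $m=5$ and for $m\ge7$.}
\end{equation}

\subsection{Lower estimates}

\begin{corollary}\label{cor}
The values in Theorem~\ref{thm}(a)--(d) are attained or exceeded by tilings of the respective types. For every $n\ge6$, $n\ne9$, some convex hexagon has a tiling by $n$ tiles of at least $n-5$ sizes.
\end{corollary}

\begin{proof}
The regular triangular grid contains triangles with $1$ and $4$ tiles, a trapezoid with $3$, parallelograms with $2$ and $4$, and a hexagon with $6$.

Now take $r_j=p(j)$ in Lemma~\ref{lem:spiral}. Then $C_0=0$, because $r_{-4}=r_{-3}=r_{-1}=0$, and so $C_m=T_0+\dots+T_{m-1}$. For $m\ge4$ the side vectors of $C_m$ show that it is a convex pentagon with sides $p(m-4),\ldots,p(m)$, whose acute angle lies between the last two. Its $m$ tiles have $\max\{2,m-3\}$ sizes. This settles pentagons.

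Attaching a tile to the side $p(m-4)$ gives a trapezoid, and attaching one to the side $p(m-3)$ gives a parallelogram. Attaching tiles to both sides $p(m-4)$ and $p(m-2)$ gives a triangle. Finally, a trapezoid made of three tiles of size $\frac12p(m)$, attached to the side $p(m)$, gives a hexagon with $m+3$ tiles. It has two sizes if $m=4$, and by \eqref{eq:half} it has $m-2$ sizes if $m=5$ or $m\ge7$.
\end{proof}

\begin{lemma}\label{lem:hex}
Let $n\ge9$. If $a=p(n-2)$ and $e=p(n-11)$ are coprime, then some convex hexagon has a tiling by $n$ tiles of at least $n-4$ sizes.
\end{lemma}

\begin{proof}
Put $N=n-2$. Coprimality excludes $n=10$, so $0<e\le p(N-3)<\frac a2$ by \eqref{eq:half}. We apply Lemma~\ref{lem:spiral} to
\[
r_j=e\,p(j)-a\,p(j-9).
\]
Then $r_N=0$ and $(r_0,r_1,r_2,r_3)=(a+e,\,e,\,e-a,\,a+2e)$. Also $r_j\equiv e\,p(j)\pmod a$. In particular $r_j\ne0$ for $0\le j<N$, since then $0<p(j)<a$.

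Writing $(x,y)$ for $x+y\zeta$, we have
\[
z_0=(0,0),\quad z_1=(a+e,0),\quad z_2=(a+e,e),\quad z_3=(2a,2e-a),\quad z_4=(a-2e,2e-a).
\]
Put $A=(2a,e)$, $B=(a,a+e)$, $D=(0,a+e)$ and $E=(a,e)$. The convex hexagon $H=z_0z_4z_3ABD$ consists of the five equilateral triangles
\[
z_0z_1D,\quad z_1z_2E,\quad z_2z_3A,\quad EAB,\quad EBD
\]
of sizes $a+e$, $e$, $a-e$, $a$, $a$, and of the pentagon $z_0z_1z_2z_3z_4$; see Figure~\ref{fig}. This pentagon is traversed clockwise, so it equals
\[
-C_4=T_4+\dots+T_{N-1}-C_N.
\]
Since $r_N=0$, the point $z_N=z_{N-4}$ is collinear with $z_{N-1}$ and $z_{N-3}$. Hence $-C_N=[z_{N-2},z_{N-3},z_{N-1}]$. This is an equilateral triangle, because $r_{N-2}=-r_{N-3}\ne0$ gives $z_{N-1}-z_{N-2}=\zeta(z_{N-3}-z_{N-2})\ne0$. So $H$ is tiled by $5+(N-4)+1=n$ triangles.

The four sizes $a+e$, $e$, $a-e$, $a$ are different, and they are congruent to $0$ or $\pm e$ modulo $a$. The sizes $|r_j|$ with $4\le j\le N-3$ are congruent to $\pm e\,p(j)$, where these $p(j)$ are distinct and satisfy $1<p(j)<\frac a2$. As $e$ is invertible modulo $a$, we have found $4+(N-6)=n-4$ different sizes.
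\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.55cm,0cm)},y={(0.275cm,0.476cm)}]
\fill[black!12] (0,0)--(6,0)--(6,1)--(10,-3)--(3,-3)--cycle;
\draw (0,0)--(3,-3)--(10,-3)--(10,1)--(5,6)--(0,6)--cycle;
\draw (0,0)--(6,0)--(6,1)--(10,-3) (6,0)--(0,6) (10,1)--(5,1)--(5,6);
\node[left] at (0,0) {$z_0$};
\node[below] at (6,0) {$z_1$};
\node[above] at (6,1) {$z_2$};
\node[below] at (10,-3) {$z_3$};
\node[below] at (3,-3) {$z_4$};
\node[right] at (10,1) {$A$};
\node[above] at (5,6) {$B$};
\node[above] at (0,6) {$D$};
\node[left] at (5,1) {$E$};
\node at (2,2) {$a+e$};
\node at (5.67,0.67) {\scriptsize$e$};
\node at (8.67,-0.33) {$a-e$};
\node at (6.67,2.67) {$a$};
\node at (3.33,4.33) {$a$};
\node at (5,-1.8) {$-C_4$};
\end{tikzpicture}
\caption{The hexagon $H$. The spiral fills the shaded pentagon.}\label{fig}
\end{figure}

Lemma~\ref{lem:hex} applies in the following cases.
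\[
\begin{array}{c|cccccccccccc}
n&9&11&12&13&14&16&17&19&21&23&24&25\\ \hline
a&5&9&12&16&21&37&49&86&151&265&351&465\\
e&1&1&1&1&2&3&4&7&12&21&28&37
\end{array}
\]
The values $n=10,15,18,20,22$ are treated in the appendix. Together with Corollary~\ref{cor}, this gives all existence claims and lower estimates of Theorem~\ref{thm}.

\subsection{A count of angles}

From now on we consider a tiling of a convex polygon $P$ by $n$ tiles of $s$ different sizes. Let $b$ be the number of points on the boundary of $P$ that are vertices of tiles. Then $b$ sides of tiles lie on the boundary, and we call the other $3n-b$ sides \emph{inner}. Let $G$ be the graph on the tiles in which two tiles are adjacent if they share a full side, and let $q$ be its number of edges.

A vertex of a tile is \emph{flat} if it lies in the relative interior of a side of another tile. Let $f$ be the number of flat vertices. A flat vertex lies in the interior of $P$, subdivides exactly one side, and is a vertex of exactly three tiles. So the line of the subdivided side carries exactly three sides containing the vertex. We call them the sides \emph{belonging} to it.

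\begin{lemma}\label{lem:count}
We have $f\le n-b+2$, $\;q\ge b-3$ and $n-s\ge\min\{q,5\}$.
\end{lemma}

\begin{proof}
The angles of all tiles add up to $n\pi$. The vertices on the boundary account for $(b-2)\pi$, and each flat vertex for $\pi$. This is the first inequality.

An inner side that is not shared overlaps some side of a neighbouring tile in a segment. The two sides are different, so an end of one lies in the relative interior of the other, and both belong to this flat vertex. Hence
\[
3n-b-2q\le3f\le3(n-b+2),
\]
which gives the second inequality.

The tiles of a cycle in $G$ are cells of one regular triangular grid, so there are at least six of them. Thus any $k\le5$ edges of $G$ form a forest with $n-k$ components. All tiles of a component have the same size, whence $s\le n-k$.
\end{proof}

\subsection{Upper estimates and domains}

For each type of $P$ we show that $n$ lies in the claimed domain and that $s$ obeys the claimed bound.

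\begin{proof}[Triangles]
We claim that either $n\in\{1,4\}$ and $s=1$, or $n\ge6$ and $s\le\max\{2,n-5\}$. Let $n>1$. The three corners of $P$ lie in different tiles, so $b\ge6$. Note that the claim holds whenever $s\le n-5$. By Lemma~\ref{lem:count}, this is the case if $b\ge8$.

If $b=6$, the corner tiles have half the size of $P$ and leave a triangle of that same size. If it is a single tile, then $n=4$ and $s=1$. Otherwise its own tiling has at least six boundary vertices, and hence at most $(n-3)-3$ sizes by Lemma~\ref{lem:count}. So $s\le n-5$.

If $b=7$, one corner tile $U$ touches the other two, $V$ and $W$, which do not touch each other. So $V$ and $W$ have the same size and are smaller than $U$. We have $q\ge4$. If $V$ and $W$ lie in different components of $G$, then the pair $\{V,W\}$ and four edges of $G$ form a forest, and again $s\le n-5$. Otherwise a path in $G$ joins $V$ to $W$. Its tiles lie in the strip $P\setminus U$ and have the full height of that strip, so they fill it. The long side of the strip carries three tiles, and therefore $n=6$ and $s=2$.
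\end{proof}

\begin{proof}[Trapezoids and pentagons]
One additional tile completes a trapezoid to a triangle. So either $n=3$ and $s=1$, or $n\ge5$ and $s\le\max\{2,n-4\}$. Two additional tiles complete a pentagon to a triangle, and $n\ge b-2\ge3$ by Lemma~\ref{lem:count}. So $n+2\ge6$ and $s\le\max\{2,n-3\}$.
\end{proof}

\begin{proof}[Parallelograms]
Attaching tiles to the two sides at an acute corner of $P$ gives a triangle. If this creates a new size, then $n+2\ge6$ and $s+1\le\max\{2,n-3\}$, that is, $n\ge4$ and $s\le\max\{1,n-4\}$. If not, some tile of $P$ is as large as the longest side of $P$. Then $P$ is a rhombus and this tile is one half of it. The other half is a triangle with $n-1$ tiles. So $n=2$ and $s=1$, or $n=5$ and $s\le2$, or $n\ge7$ and $s\le1+\max\{2,n-6\}\le n-4$.
\end{proof}

\begin{proof}[Hexagons]
No tile has two sides on the boundary, so $n\ge b\ge6$.

Let $b=6$. Then the side lengths $a_1,\ldots,a_6$ of $P$ are the sizes of six different tiles. We use the classical fact that the regular hexagon has the largest area among all hexagons of a given perimeter. Taking a tile of size $1$ as the unit of area, we get
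\[
\sum a_j^2\le\operatorname{area}(P)\le\frac16\Big(\sum a_j\Big)^2\le\sum a_j^2.
\]
Equality holds throughout, so $n=6$ and $s=1$.

Lemma~\ref{lem:count} gives $s\le n-5$ if $b\ge8$, and $s\le n-4$ if $b=7$. It remains to prove $s\le n-5$ for $b=7$ and $n\le8$. Let $v$ be the boundary vertex that is not a corner of $P$.

Suppose that an inner side of a tile $T$ has both ends on the boundary. One end is a corner of $P$, so $T$ also has a side on the boundary, and its vertex opposite to that side is on the boundary too. This vertex can only lie in the relative interior of the opposite side of $P$, so it is $v$. Thus $P\setminus T$ consists of two trapezoids, with at most seven tiles in total. By the result on trapezoids, each consists of three congruent tiles, which then have half the size of $T$. So $n=7$ and $s=2$.

Otherwise every inner side has at most one end on the boundary. There are eight pairs of inner sides that leave a boundary vertex in a common direction: one at each corner and two at $v$. No side occurs in two of these pairs. Each pair either is a shared side, or its shorter side ends in a flat vertex that subdivides the longer one. Hence $q+f\ge8$. Lemma~\ref{lem:count} gives $f\le n-5\le3$, so $q\ge5$ and $s\le n-5$.
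\end{proof}

\section*{Appendix. The five remaining hexagons}

We repeat the argument of Lemma~\ref{lem:spiral} with a second recurrence. Let $\omega=\zeta^2$. For integers $\alpha,\beta$ put
\[
(x_{-4},\ldots,x_2)=(0,\alpha,\beta,0,0,\alpha,\beta),\qquad x_j=-x_{j-2}-x_{j-7}\quad(j\ge3).
\]
Now let $z_{-6}=z_{-5}=0$ and $z_j=z_{j-2}+x_j\omega^j$ for $j\ge-4$. We claim that
\begin{equation}\label{eq:seven}
z_{j-7}-z_j=x_j\omega^{j+1}\qquad(j\ge1).
\end{equation}
For $j=1,2$ this follows from $z_1=\alpha(1+\omega)$ and $z_2=\beta(\omega+\omega^2)$. For $j\ge3$, induction gives
\[
z_{j-7}-z_j=(x_{j-2}+x_{j-7})\omega^{j-1}-x_j\omega^j=-x_j(\omega^{j-1}+\omega^j)=x_j\omega^{j+1}.
\]
By \eqref{eq:seven}, $T_j=[z_{j-2},z_j,z_{j-7}]$ is an equilateral triangle of size $|x_j|$ if $x_j\ne0$, and $z_j,z_{j-7},z_{j-5}$ are collinear. So, by \eqref{eq:slide}, replacing $z_{j-7}$ with $z_j$ between the neighbours $z_{j-2}$ and $z_{j-5}$ adds $T_j$ to a closed path. We start from
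\[
[z_{-6},z_{-4},z_{-2},z_0,z_{-5},z_{-3},z_{-1}]=[0,0,\beta\omega,\beta\omega,0,\alpha,\alpha]=0
\]
and make this replacement for $j=1,\ldots,n-2$, then for $j=n$ and $j=n+2$. The result is
\[
T_1+\dots+T_{n-2}+T_n+T_{n+2}=[z_{n-8},z_{n-6},z_{n-4},z_{n-2},z_n,z_{n+2},z_{n-3}].
\]
If $x_{n+4}=0$, then $z_{n-3}=z_{n+4}=z_{n+2}$. The path then has six sides, which are obtained by multiplying $\omega^{n-6},\omega^{n-4},\ldots,\omega^{n+4}$ by
\[
x_{n-6},\quad x_{n-4},\quad x_{n-2},\quad x_n,\quad x_{n+2},\quad -x_{n-1}.
\]
If these six numbers alternate in sign, each side is a positive multiple of $-\omega^2=\zeta$ times the preceding one, and the path runs counterclockwise around a convex hexagon.

Both conditions hold in each row of the following table, where $\alpha=x_1$ and $\beta=x_2$. The terms $x_{n-1},x_{n+1},x_{n+3}$ do not belong to tiles and are put in parentheses. The $n$ terms that do belong to tiles are nonzero and have $n-4$ different absolute values.

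\medskip
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|c|p{105mm}|}
\hline
$n$ & $x_1,\ldots,x_{n+4}$\\ \hline
10 & $1$, $5$, $-1$, $-6$, $-4$, $6$, $4$, $-7$, $(-9)$, $8$, $(15)$, $-4$, $(-21)$, $0$\\
15 & $3$, $-5$, $-3$, $2$, $8$, $-2$, $-8$, $-1$, $13$, $4$, $-15$, $-12$, $17$, $(20)$, $-16$, $(-33)$, $12$, $(48)$, $0$\\
18 & $15$, $2$, $-15$, $-17$, $13$, $17$, $-13$, $-32$, $11$, $47$, $6$, $-60$, $-23$, $73$, $55$, $-84$, $(-102)$, $78$, $(162)$, $-55$, $(-235)$, $0$\\
20 & $21$, $-4$, $-21$, $-17$, $25$, $17$, $-25$, $-38$, $29$, $59$, $-12$, $-84$, $-5$, $109$, $43$, $-138$, $-102$, $150$, $(186)$, $-145$, $(-295)$, $102$, $(433)$, $0$\\
22 & $27$, $-14$, $-27$, $-13$, $41$, $13$, $-41$, $-40$, $55$, $67$, $-42$, $-108$, $29$, $149$, $11$, $-204$, $-78$, $246$, $186$, $-275$, $(-335)$, $264$, $(539)$, $-186$, $(-785)$, $0$\\ \hline
\end{tabular}
\end{center}
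\medskip

This completes the proof of Theorem~\ref{thm}. The first three rows recover the tilings (b), (k) and (n) from the appendix of \cite{richter}. Lemma~\ref{lem:hex} with $n=9,11,12,14$ recovers (a), (d), (e) and (i).

\end{document}
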